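\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Kb}{\overline{K}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
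\newcommand{\et}{\textup{\'et}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}

\title{Finite polynomial cohomology with coefficients\\ in arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent\textbf{Abstract.} We extend finite polynomial cohomology to all smooth varieties over a $p$-adic field, with coefficients in any de Rham local system, and to proper semistable weak formal schemes with syntomic coefficients. We prove Poincar\'e duality and an integral formula for the Abel--Jacobi map, with no purity assumption. The fundamental exact sequence keeps its classical form precisely when the monodromy-weight property holds. An example on a Tate curve shows that no theory computing the \'etale Abel--Jacobi map can keep this form in general.\par}

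\tableofcontents

\section{Introduction}

This paper removes the assumptions of good reduction, unipotence and purity from the duality theorem and the Abel--Jacobi formula for \emph{finite polynomial cohomology with coefficients}. We first recall what is known, then state our results, and finally comment on their limits.

\subsection{Finite polynomial cohomology and bad reduction}

Let $K$ be a finite extension of $\Q_p$. A. Besser introduced finite polynomial cohomology in \cite{Bes00}, in order to express the $p$-adic Abel--Jacobi map as a generalised Coleman integral. T.-H. Huang and J.-F. Wu extended his theory to the syntomic coefficients of K. Yamada (\cite{Yam}).

\begin{Theorem}[{\cite[Theorems 1.2.1 and 1.2.2]{HW}}]\label{thm:HW}
Let $X$ be proper and smooth over $\mathcal{O}_K$, of relative dimension $d$. Let $\sE$ be a syntomic coefficient whose $F$-isocrystal is an iterated extension of the trivial one. There are exact sequences
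\begin{equation}\label{eq:classical}
0\to H^{i-1}_{\dR}(X,\sE)/F^n\xrightarrow{i_{\fp}} H^i_{\fp}(X,\sE,n)\xrightarrow{\pr_{\fp}} F^nH^i_{\dR}(X,\sE)\to 0,
\end{equation}
perfect pairings $H^i_{\fp}(X,\sE,n)\times H^{2d+1-i}_{\fp}(X,\sE^\vee,d+1-n)\to K$, and pushforward maps for smooth closed subschemes. The Abel--Jacobi image of a null-homologous cycle $(\theta_Z)_Z$ is the functional $\omega\mapsto\sum_Z(\int_Z\omega)(\theta_Z)$.
\end{Theorem}

The condition on $\sE$ is the one imposed in \cite[\S4.3]{HW}. In \cite[\S6]{HW} it is replaced by hypotheses which include purity of the Frobenius eigenvalues.

In bad reduction one has the groups $H^i_{\mathrm{syn},P}$ attached to a polynomial $P$. Besser, D. Loeffler and S. Zerbes defined them for all varieties and trivial coefficients (\cite{BLZ16}, based on \cite{NN16}), and computed regulators on `convenient' crystalline quotients of the cohomology. Semistable versions with coefficients are studied in \cite{HW} and by F. Andreatta, M. Bertolini, M. Seveso and R. Venerucci in \cite{ABSV25}, where a comparison with \'etale cohomology is also given.

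These groups do not yield an analogue of Theorem \ref{thm:HW}. As explained in \cite[\S5.3]{HW}, their pairing is not known to be perfect, the Abel--Jacobi formula may depend on the choice of a lift, and the groups depend on $P$. Moreover, a de Rham class can lift to $H^i_{\mathrm{syn},P}$ only if it is killed by the monodromy operator $N$. This already excludes the invariant differential of a Tate curve.

\subsection{An overview of the results}

By a \emph{pair} $(X,\sE)$ of dimension $d$ we mean one of the following.
\begin{enumerate}
\item[(a)] $X$ is a smooth $K$-variety of dimension $d$, not necessarily proper, and $\sE$ is a de Rham $\Q_p$-local system on $X$.
\item[(b)] $X$ is a proper strictly semistable weak formal $\mathcal{O}_K$-scheme of relative dimension $d$ without horizontal divisor, and $\sE$ is any syntomic coefficient (\cite[Definition 3.2.6]{HW}), filtered by subbundles.
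\end{enumerate}
A pair is \emph{strict} if it is of type (a), or if its Hodge--de Rham spectral sequence degenerates. The proof of Theorem \ref{thm:HW} also uses this degeneration (\cite[Remark 4.1.4]{HW}).

Our starting point is that a vector space with Frobenius weights and a monodromy operator is a representation of a Borel subgroup of $\SL_2$. It therefore defines a vector bundle on $\PP$, which can be modified at one point along the Hodge filtration. Applying this to the de Rham complex and taking cohomology on $\PP$, we obtain finite-dimensional $K$-vector spaces $H^i_{\fp,m}(X,\sE,n)$, and versions $H^i_{\fp,m,c}(X,\sE,n)$ with compact support. Their duality comes from Serre duality on $\PP$.

The index $m$ is a weight. It is a real number $a$ or a symbol $a^+$, and $a^+$ may be read as $a+1$ when $a$ and all Frobenius weights are integers. We call a space \emph{pure} if it has the monodromy-weight property.

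\begin{Theorem}[Proposition \ref{prop:exact}, Theorem \ref{thm:duality} and Proposition \ref{prop:good}]\label{thm:A}
Let $(X,\sE)$ be a pair of dimension $d$ and let $m\in\R$.
\begin{enumerate}
\item[(i)] Cup product gives a perfect pairing
\[ H^i_{\fp,m}(X,\sE,n)\times H^{2d+1-i}_{\fp,(2d-m)^+,c}(X,\sE^\vee,d+1-n)\to K.\]
\item[(ii)] There are pushforward maps for all proper morphisms. They satisfy the projection formula.
\item[(iii)] If the pair is strict, then $H^i_{\fp,m}(X,\sE,n)$ is an extension of two spaces which are computed explicitly from $H^i_{\dR}(X,\sE)$ and $H^{i-1}_{\dR}(X,\sE)$. If $m$ and the weights are integers, then \eqref{eq:classical}, with $H^i_{\fp,m}$ in the middle, is exact for all $n$ if and only if $H^{i-1}_{\dR}$ and $H^i_{\dR}$ are pure of weights $m-1$ and $m$.
\item[(iv)] For a strict pair as in Theorem \ref{thm:HW}, $H^i_{\fp,i}(X,\sE,n)$ is the group $H^i_{\fp}(X,\sE,n)$ of Huang--Wu.
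\end{enumerate}
\end{Theorem}

In \S\ref{ss:AJ} we define a group $A^i(X,\sE)_0$ of null-homologous cycles with coefficients, and a space $W^i(X,\sE)$ of integrands. The latter equals $F^{d-i+1}H^{2d-2i+1}_{\dR,c}(X,\sE^\vee)$ when $H^{2i-1}_{\dR}(X,\sE)$ is pure of weight $2i-1$.

\begin{Theorem}[Theorems \ref{thm:AJ} and \ref{thm:etale}, and Corollary \ref{cor:pure}]\label{thm:B}
For every strict pair there is a map $\AJ_{\fp}\colon A^i(X,\sE)_0\to W^i(X,\sE)^\vee$. Every $\omega\in W^i(X,\sE)$ lifts to a finite polynomial class $\widetilde\omega$, and for every such lift
\[\AJ_{\fp}\big((\theta_Z)_Z\big)(\omega)=\sum_Z\Big(\int_Z\widetilde\omega\Big)(\theta_Z).\]
In case (a), put $V=H^{2i-1}(X_{\Kb},\sE(i))$. On \'etale cycles, $\AJ_{\fp}$ is the composite of the \'etale Abel--Jacobi map with a natural logarithm on $H^1_g(K,V)$. On every quotient of $V$ which is pure of weight $-1$, this logarithm is bijective and inverse to the Bloch--Kato exponential.
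\end{Theorem}

The quotient need not be crystalline or semistable, and $\omega$ need not be killed by $N$. One may ask whether a different construction could satisfy \eqref{eq:classical} without a purity assumption and still compute the \'etale Abel--Jacobi map. The answer is no.

\begin{Theorem}[Theorem \ref{thm:Tate}]
On a Tate curve $X$ over $\Q_p$ there is a de Rham local system $\sE$, an extension of $\Q_p$ by $\Q_p$, such that $H^1_{\dR}(X,\sE)/F^1$ has dimension one while two cycles have linearly independent \'etale Abel--Jacobi images. Their images under $\AJ_{\fp}$ are also independent.
\end{Theorem}

\subsection{Some further remarks}

\paragraph{What is not proved.} For proper smooth $X$ and trivial coefficients, exactness of \eqref{eq:classical} for all $H^i_{\fp,i}(X,n)$ is equivalent to the $p$-adic monodromy-weight conjecture for $X$. We do not prove this conjecture. It is known, for instance, for curves and surfaces (\cite{Mok93} and alterations), hence for their products. Without purity our logarithm can have a kernel; Proposition \ref{prop:optimal} explains in what sense this is forced. We do not compare cases (a) and (b) where both apply.

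\paragraph{Related ideas.} The description of purity as semistability on $\PP$ is modelled on C. Simpson's twistor structures (\cite{Sim97}). The monodromy-weight property has been used to obtain canonical splittings in \cite{Vol03,BL19}, formality in \cite{PZ26}, and a description of regulators in \cite[\S3]{Bes25}. For trivial coefficients, complexes like those of \S\ref{ss:sheaves} were constructed by F. D\'eglise and W. Nizio{\l} (\cite{DN18}). Our construction with coefficients adapts an argument of M. Nori (\cite{Nor02}).

\subsection*{Structure of the paper}
The vector bundles on $\PP$ are constructed in \S\ref{s:bundles}, and the complex attached to a pair in \S\ref{s:coeff}. Theorem \ref{thm:A} is proved in \S\ref{s:fp} and Theorem \ref{thm:B} in \S\ref{s:AJ}. In \S\ref{s:app} we treat diagonal cycles and the Tate curve.

\subsection*{Conventions and notations}
\begin{itemize}
\item The residue field of $K$ has $q=p^e$ elements, and $G_K=\Gal(\Kb/K)$. We fix a branch of the $p$-adic logarithm.
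\item Varieties are separated $K$-schemes of finite type, and smooth ones are equidimensional. All $\Q_p$-sheaves come from constructible $\Z_p$-sheaves.
\item We fix an embedding $\iota\colon\Q_p\to\mathbb{C}$. If $\alpha\in\Kb^\times$ has degree $r$ over $\Q_p$, its \emph{$q$-weight} is $\frac2r\log_q|\iota(\mathrm{Nm}_{\Q_p(\alpha)/\Q_p}\alpha)|$. This defines a Galois-invariant homomorphism $\Kb^\times\to\R$. On Weil numbers it is the usual weight, for every $\iota$.
\end{itemize}

\section{Preliminaries I: Vector bundles on the projective line}\label{s:bundles}

This section contains the linear algebra. We introduce a category of modules in \S\ref{ss:modules}, attach vector bundles to them in \S\ref{ss:bundles}, and relate the result to Galois cohomology in \S\ref{ss:log}.

\subsection{Filtered monodromy modules}\label{ss:modules}

\begin{Definition}
A \textbf{module} is a finite-dimensional graded $K$-vector space $D=\bigoplus_{w\in\R}D_w$, with an operator $N$ of degree $-2$ and a decreasing, exhaustive and separated filtration $(F^nD)_{n\in\Z}$ by arbitrary subspaces. It is \textbf{integral} if its weights $w$ are integers.
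\end{Definition}

Modules form a rigid tensor category $\M$, with $N$ acting as a derivation. It is an exact category, a sequence being exact if it is exact on every $F^n$. We put $D(r)_w=D_{w+2r}$ and $F^n(D(r))=F^{n+r}D$.

After forgetting $F$, a module is a direct sum of graded Jordan blocks for $N$. A block has weights $c+k,c+k-2,\dots,c-k$, and we call $c$ its \emph{centre}. A module is \emph{pure of weight $c$} if all its blocks have centre $c$.

There are two sources of modules. First, let $\MF$ be the exact category of finite-dimensional filtered $K$-vector spaces with an automorphism $\Phi$ and an endomorphism $N$ such that $N\Phi=q\Phi N$. Grading by the $q$-weights of the eigenvalues of $\Phi$ gives an exact tensor functor $\MF\to\M$.

Second, let $\Rep$ be the category of de Rham representations of $G_K$. Any $V\in\Rep$ is semistable over a finite Galois extension $K'$ (\cite{Ber02}). Let $q'=p^{e'}$ be the residue cardinality of $K'$, and grade $D_{\mathrm{st},K'}(V)$ by the $q'$-weights of the $\Q_p$-linear operator $\varphi^{e'}$. This grading is stable under $K'_0$, $\varphi$ and $\Gal(K'/K)$. It descends, together with $N$, to
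\[D_{\dR}(V)=(D_{\mathrm{st},K'}(V)\otimes_{K_0'}K')^{\Gal(K'/K)},\]
and does not depend on $K'$. We obtain an exact tensor functor $D_{\dR}\colon\Rep\to\M$.

\subsection{The bundles and their duality}\label{ss:bundles}

An \emph{index} $m$ is a real number $a$ or a symbol $a^+$. We let $\lfloor x-a^+\rfloor$ be the largest integer strictly smaller than $x-a$, and put
\[a^++b=a^++b^+=(a+b)^+,\qquad a^*=(-a)^+,\qquad (a^+)^*=-a.\]
Thus $m+m^*=0^+$ and $\lfloor x-m\rfloor+\lfloor -x-m^*\rfloor=-1$. Let $t$ be the coordinate on $\PP=\PP_K$.

\begin{Definition}
For $D\in\M$, let $\sT_m(D)$ be the vector bundle on $\PP$ whose sections are $D[t]$ on $\PP\smallsetminus\{\infty\}$ and
\[\Lambda_m(D)=\exp(N/t)\bigoplus_w t^{\lfloor w-m\rfloor}D_w[t^{-1}]\ \subset\ D[t,t^{-1}]\]
on $\PP\smallsetminus\{0\}$. Let $\sT_{m,n}(D)\subset\sT_m(D)$ be the subsheaf of sections $s$ with $s(0)\in F^nD$. We write
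\[H^j_{m,n}(D)=H^j(\PP,\sT_{m,n}(D)).\]
\end{Definition}

Explicitly, $H^0_{m,n}(D)$ and $H^1_{m,n}(D)$ are the kernel and cokernel of the \v{C}ech differential
\[(F^nD+tD[t])\oplus\Lambda_m(D)\to D[t,t^{-1}],\qquad(x,y)\mapsto x-y.\]
Constant cochains and evaluation at $0$ give maps
\[i_{\fp}\colon D/F^nD\to H^1_{m,n}(D),\qquad\pr_{\fp}\colon H^0_{m,n}(D)\to F^nD.\]
Up to sign, they occur in the cohomology sequences of
\begin{equation}\label{eq:two}
0\to\sT_{m,n}(D)\to\sT_m(D)\to D/F^nD\to0,\qquad
0\to\sT_{m+1}(D)\xrightarrow{\,t\,}\sT_{m,n}(D)\to F^nD\to0,
\end{equation}
where the quotients are supported at $0$. The functor $\sT_{m,n}$ is exact, so it extends to $D^b(\M)$. We have $\sT_{m,n}(D(r))=\sT_{m+2r,n+r}(D)$. Multiplication of Laurent polynomials gives associative and commutative products
\begin{equation}\label{eq:prod}
\sT_{m,n}(D)\otimes\sT_{m',n'}(D')\to\sT_{m+m',n+n'}(D\otimes D').
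\end{equation}
For $a\in\Z$, the cokernel of $\sT_{a+1,n}(D)\subset\sT_{a^+,n}(D)$ is $\bigoplus_{w\notin\Z}D_w$, placed at $\infty$. So the indices $a^+$ and $a+1$ are interchangeable for complexes with integral cohomology.

Let $B\subset\SL_2$ be the lower triangular subgroup. It acts on an integral module as follows: $h(a)=\left(\begin{smallmatrix}a&0\\0&1/a\end{smallmatrix}\right)$ acts on $D_w$ by $a^w$, and $\ell(b)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ acts by $\exp(bN)$.

\begin{Lemma}\label{lem:blocks}
\begin{enumerate}
\item[(i)] If $D$ is integral, then $\sT_0(D)$ is the homogeneous bundle on $B\backslash\SL_2=\PP$ attached to $D$.
\item[(ii)] A block of dimension $k+1$ and centre $c$ contributes the summand $\sO(\lfloor c-m\rfloor)^{\oplus(k+1)}$ to $\sT_m(D)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Sections of the homogeneous bundle are $D$-valued functions $\phi$ with $\phi(bg)=b\phi(g)$ for $b\in B$. The matrices $u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $v(t)=\left(\begin{smallmatrix}1/t&1\\-1&0\end{smallmatrix}\right)$ are sections of $\SL_2\to\PP$ over the two charts, and $u(t)=\ell(1/t)h(t)v(t)$. Hence $s(t)=\phi(u(t))$ equals $\exp(N/t)h(t)\phi(v(t))$. This proves (i).

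A block with centre $0$ is the restriction to $B$ of the representation $\mathrm{Sym}^k$ of $\SL_2$, so its homogeneous bundle is trivial. For the weights $w$ of a general block we have $\lfloor w-m\rfloor=(w-c)+\lfloor c-m\rfloor$, and (ii) follows.
\end{proof}

We say that $D$ has \emph{type $m$} if $\sT_m(D)$ is trivial, that is, if $\lfloor c-m\rfloor=0$ for every centre $c$. For integral $D$ and $m\in\Z$, this means that $D$ is pure of weight $m$.

\begin{Lemma}\label{lem:type}
The map $\pr_{\fp}\colon H^0_{m,n}(D)\to F^nD$ is bijective for all $n$ if and only if $D$ has type $m$. The map $i_{\fp}\colon D/F^nD\to H^1_{m,n}(D)$ is bijective for all $n$ if and only if $D$ has type $m-1$.
\end{Lemma}
\begin{proof}
Sufficiency follows from \eqref{eq:two}, since $\sO(-1)$ has no cohomology. Conversely, write $\sT_m(D)=\bigoplus\sO(a_j)$. For $n\ll0$, the map $\pr_{\fp}$ is evaluation at $0$ on $H^0(\sT_m(D))$, which is bijective only if all $a_j=0$. For $n\gg0$, the kernel of $i_{\fp}$ is the image of this evaluation map, and its cokernel is $H^1(\sT_m(D))$. Both vanish only if all $a_j=-1$.
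\end{proof}

The sheaf $\sT_{0^+,1}(K)$ consists of the functions vanishing at $0$ and $\infty$. We identify it with $\Omega^1_{\PP}$ by $s\mapsto s\,dt/t$. The trace $H^1_{0^+,1}(K)\cong K$ then takes the constant term of a cochain.

\begin{Proposition}\label{prop:Serre}
For every $D\in D^b(\M)$, the product \eqref{eq:prod} induces perfect pairings
\[H^j_{m,n}(D)\times H^{1-j}_{m^*,1-n}(D^\vee)\to H^1_{0^+,1}(K)=K.\]
For a module $D$ and $j=1$ we have $\langle i_{\fp}x,s\rangle=\langle x,\pr_{\fp}s\rangle$.
\end{Proposition}
\begin{proof}
By Serre duality it suffices to show that, for a module $D$, the pairing of vector bundles $\sT_{m,n}(D)\times\sT_{m^*,1-n}(D^\vee)\to\sT_{0^+,1}(K)$ is perfect.

The space $F^{1-n}D^\vee$ is the annihilator of $F^nD$. Choose a basis of $D$ adapted to $F^nD$, and the dual basis of $D^\vee$. These show that $F^nD+tD[t]$ and $F^{1-n}D^\vee+tD^\vee[t]$ pair perfectly into $tK[t]$. On the other chart, $\exp(N/t)$ preserves the pairing, $D_w$ is dual to $(D^\vee)_{-w}$, and $\lfloor w-m\rfloor+\lfloor-w-m^*\rfloor=-1$. So $\Lambda_m(D)$ and $\Lambda_{m^*}(D^\vee)$ pair perfectly into $t^{-1}K[t^{-1}]$.

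Finally, the constant term of $\langle x,s(t)\rangle$ is $\langle x,s(0)\rangle$.
\end{proof}

\subsection{A logarithm for de Rham representations}\label{ss:log}

Let $V\in\Rep$ and $D=D_{\dR}(V)$. A class in $H^1_g(K,V)=\Ext^1_{\Rep}(\Q_p,V)$ gives an extension of $\sT_{0,0}(K)=\sO$ by $\sT_{0,0}(D)$. Taking the boundary of the section $1$ defines a $\Q_p$-linear map, natural in $V$,
\[\log_V\colon H^1_g(K,V)\to H^1_{0,0}(D).\]
Let $\exp_V\colon D/F^0D\to H^1_g(K,V)$ be the exponential of \cite[\S3]{BK90}.

\begin{Proposition}\label{prop:log}
\begin{enumerate}
\item[(i)] We have $\log_V\circ\exp_V=i_{\fp}$.
\item[(ii)] If all centres of $D$ are negative, then $\log_V$ is injective.
\item[(iii)] If $D$ is pure of weight $-1$, then $\exp_V$ is bijective, with inverse $i_{\fp}^{-1}\circ\log_V$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) Write $x\in D$ as $b-b'$, with $b\in B_{\mathrm{cris}}^{\varphi=1}\otimes V$ and $b'\in B_{\dR}^+\otimes V$. Then $\exp_V(x)$ is the class of $E=V\oplus\Q_pv$, where $gv=v+(g-1)b$. The elements $v-b$ and $v-b'$ of $D_{\dR}(E)$ both lift $1$. The first has weight $0$ and is killed by $N$, so it lies in $\Lambda_0(D_{\dR}(E))$. The second lies in $F^0$. The boundary of $1$ is therefore the constant cochain $(v-b')-(v-b)=x$.

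(ii) Let $E$ be an extension in the kernel, and put $D'=D_{\dR}(E)$. Then $1$ lifts to a global section $s$ of $\sT_{0,0}(D')$, so $\sT_0(D')\cong\sT_0(D)\oplus\sO$. By Lemma \ref{lem:blocks}, $D'$ has exactly one block with non-negative centre. This block has dimension one and is spanned by $s(0)$. It has weight $0$, because $s(0)$ maps to $1$.

A block with negative centre has no non-zero vector of weight $0$ killed by $N$. Hence $D'_0\cap\ker N=K\,s(0)$. It follows that the weight $0$ part of $\ker N$ in $D_{\mathrm{st},K'}(E)$ is a $(\varphi,N,\Gal(K'/K))$-submodule mapping isomorphically onto $D_{\mathrm{st},K'}(\Q_p)$. The resulting splitting respects the filtrations, since $s(0)\in F^0D'$. Fontaine's functor is fully faithful, so $E$ splits.

(iii) This follows from (i), (ii) and Lemma \ref{lem:type}.
\end{proof}

\section{Preliminaries II: Coefficients}\label{s:coeff}

In this section we attach to each pair two complexes $C(X,\sE)$ and $C_c(X,\sE)$. They lie in $D^b(\Rep)$ in case (a) and in $D^b(\MF)$ in case (b), and have the following properties.
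\begin{enumerate}
\item[(C1)] Both are functorial in $\sE$. The complex $C$ has pullbacks for all morphisms, and $C_c$ for proper morphisms.
\item[(C2)] There are associative and commutative products $C(X,\sE)\otimes C(X,\sG)\to C(X,\sE\otimes\sG)$, and compatible actions $C(X,\sE)\otimes C_c(X,\sG)\to C_c(X,\sE\otimes\sG)$. They commute with pullbacks.
\item[(C3)] There is a trace $C_c(X)\to\mathbf{1}(-d)[-2d]$, which induces an isomorphism $C_c(X,\sE^\vee)\cong C(X,\sE)^\vee(-d)[-2d]$.
\end{enumerate}

\subsection{De Rham sheaves}\label{ss:sheaves}

For any variety $X$, let $\Sh(X)$ be the category of constructible $\Q_p$-sheaves whose stalks at closed points are de Rham representations. These categories are abelian, and are stable under subquotients, tensor products, pullbacks, extension by zero and finite pushforward. We use the following result.

\begin{Theorem}[{\cite{LZ17}, \cite[\S4]{LLZ23}}]\label{thm:LLZ}
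Let $K'/K$ be finite and let $u\colon U\to\A^1_{K'}$ be an open immersion. If $\sE\in\Sh(U)$ is lisse, then $H^1(\A^1_{\Kb},u_!\sE)$ is a de Rham representation of $G_{K'}$.
\end{Theorem}

Indeed, by \cite{LZ17} the lisse objects of $\Sh(X)$, for $X$ smooth, are the de Rham local systems. The group above is a cohomology group with partial compact support, to which the comparison theorem of \cite{LLZ23} applies.

The proof of the next lemma is Nori's (\cite{Nor02}; see also \cite{Bar20}). We repeat it to check that it stays inside $\Sh$.

\begin{Lemma}\label{lem:Nori}
Every $\sF\in\Sh(\A^r)$ embeds in some $\sG\in\Sh(\A^r)$ with $H^j(\A^r_{\Kb},\sG)=0$ for all $j>0$.
\end{Lemma}
\begin{proof}
Let $S$ be smooth and let $\pi\colon\A^1_S\to S$ be the projection. Call an object of $\Sh(\A^1_S)$ \emph{adapted} if it vanishes on a closed subscheme which is finite and surjective over $S$, and is lisse on the complement. Such a sheaf is lisse on a punctured neighbourhood of the section at infinity, and is tamely ramified along it since $K$ has characteristic $0$. Hence its $R\pi_*$ commutes with base change (\cite[Th.\ finitude, Appendice]{SGA}). Looking at fibres, we see that $R\pi_*$ is concentrated in degree $1$. By Theorem \ref{thm:LLZ}, $R^1\pi_*$ lies in $\Sh(S)$.

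We use induction on $r$, the case $r=0$ being trivial. After a linear change of coordinates, $\sF$ is lisse outside a hypersurface $Y$ which is finite and surjective over $S=\A^{r-1}$. Then $\sF'=\ker(\sF\to\sF|_Y)$ is adapted.

\textbf{Step 1.} Let $p_1,p_2\colon\A^2_S\to\A^1_S$ be the projections and $\Delta$ the diagonal. Put $\mathscr{K}=\ker(p_1^*\sF'\to\Delta_*\sF')$. Both $\mathscr{K}$ and $p_1^*\sF'$ are adapted for $p_2$. Hence $Rp_{2*}\mathscr{K}=\sG'[-1]$ with $\sG'\in\Sh(\A^r)$, and the boundary map $\sF'\to\sG'$ is injective. Homotopy invariance gives $Rp_{1*}\mathscr{K}=0$. Since $\pi p_1=\pi p_2$, we get $R\pi_*\sG'=0$.

\textbf{Step 2.} Let $\sH\supset\sF$ be the pushout of $\sF\leftarrow\sF'\to\sG'$. Then $\sH/\sG'=\sF|_Y$, so $R\pi_*\sH$ is the sheaf $\mathscr{A}=\pi_*(\sF|_Y)\in\Sh(S)$. By induction, $\mathscr{A}$ embeds in some $\mathscr{B}\in\Sh(S)$ without higher cohomology. Let $\sG\supset\sH$ be the pushout of $\sH\leftarrow\pi^*\mathscr{A}\to\pi^*\mathscr{B}$. The exact sequence $0\to\pi^*\mathscr{A}\to\sH\oplus\pi^*\mathscr{B}\to\sG\to0$ gives $R\pi_*\sG=\mathscr{B}$, so $\sG$ has no higher cohomology.
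\end{proof}

The category $\Ind\Sh(X)$ is a Grothendieck category with exact tensor product. For a morphism $f$, the exact tensor functor $f^*$ has a right adjoint on bounded below derived categories, which we denote by $f_\bullet$. Let $a\colon X\to\operatorname{Spec}K$ be the structure map.

\begin{Proposition}\label{prop:lift}
For $\sF\in\Sh(X)$ we have $H^j(a_\bullet\sF)=H^j(X_{\Kb},\sF)$, as $\delta$-functors. In particular, $a_\bullet\sF$ defines an object $C(X,\sF)$ of $D^b(\Rep)$.
\end{Proposition}
\begin{proof}
The representation $H^0(X_{\Kb},\sF)$ embeds in $H^0(T_{\Kb},\sF)$ for a finite set $T$ of closed points, so it is de Rham. Extend the functors $H^j(X_{\Kb},-)$ to ind-objects by filtered colimits. Then $H^0(X_{\Kb},-)$ is right adjoint to $a^*$. We must show that $H^j(X_{\Kb},I)=0$ for $j>0$ and $I$ injective.

First let $X$ be closed in $\A^r$. A class in $H^j(X_{\Kb},I)$ comes from a map $\sF\to I$ with $\sF\in\Sh(X)$. Embed the pushforward of $\sF$ in $\sG$ as in Lemma \ref{lem:Nori}. The map $\sF\to I$ extends to $\sG|_X$. The map induced on $H^j$ by $\sF\to\sG|_X$ factors through $H^j(\A^r_{\Kb},\sG)=0$. So the class vanishes.

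Now let $X$ be arbitrary and $u\colon U\to X$ open. The restriction $u^*I$ is injective, because $u_!$ is exact. The map $H^0(X_{\Kb},I)\to H^0(U_{\Kb},I)$ is surjective, because every map $u_!u^*a^*V\to I$ with $V\in\Rep$ extends to $a^*V$. The vanishing follows from the Mayer--Vietoris sequence, by induction on the size of an affine cover.

The last assertion holds because $D^b(\Rep)$ is the full subcategory of $D^b(\Ind\Rep)$ of objects with cohomology in $\Rep$ (\cite[Theorem 15.3.1]{KS06}).
\end{proof}

Choose a compactification $u\colon X\to\overline X$ with dense image, and put $C_c(X,\sF)=C(\overline X,u_!\sF)$.

\begin{Corollary}
Properties (C1)--(C3) hold in case (a).
\end{Corollary}
\begin{proof}
Pullbacks for $C$ come from adjunction. A proper map $f\colon Z\to X$ extends to a map $\overline f$ of suitable compactifications, and then $\overline f^{-1}(X)=Z$. This gives pullbacks for $C_c$. By universality of $\delta$-functors, they induce the usual maps on cohomology. The case $f=\mathrm{id}$ shows that $C_c$ does not depend on $\overline X$.

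The right adjoint of a symmetric monoidal functor is lax symmetric monoidal, which gives the products on $C$. The action on $C_c$ is induced by
\[u_\bullet\sE\otimes u_!\sG=u_!(u^*u_\bullet\sE\otimes\sG)\to u_!(\sE\otimes\sG).\]
The compatibilities in (C2) are formal consequences of the adjunctions. On cohomology these products agree with the usual cup products when the first factor has degree $0$. Both commute with boundary maps in the first variable, so they agree in all degrees by dimension shifting.

The trace is the truncation $C_c(X)\to H^{2d}_c(X_{\Kb},\Q_p)[-2d]$ followed by the \'etale trace. The map in (C3) is then an isomorphism on cohomology, by \'etale Poincar\'e duality.
\end{proof}

\subsection{Syntomic coefficients}

A \emph{Hodge complex} consists of a complex of modules over $R=K\langle\Phi,N\rangle/(N\Phi-q\Phi N)$, a finitely filtered complex of $K$-vector spaces, and a quasi-isomorphism between the underlying complexes. We require each $F^n$ to have finite-dimensional total cohomology, and $\Phi$ to be bijective on cohomology. Hodge complexes form a full subcategory of the fibre product $D(R)\times_{D(K)}DF(K)$ of derived $\infty$-categories. Let $\mathsf{H}$ be its homotopy category. The following is a variant of results in \cite{Ban02,DN18}.

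\begin{Lemma}\label{lem:Hodge}
The tensor functor $D^b(\MF)\to\mathsf{H}$ is an equivalence. The same holds if $N$ is omitted from both definitions.
\end{Lemma}
\begin{proof}
For full faithfulness it suffices, by d\'evissage and the existence of duals, to compare the $\delta$-functors $\Ext^j_{\MF}(K,D)$ and $\Hom_{\mathsf H}(K,D[j])$ on $\MF$. By the Koszul resolution of the $R$-module $K$, the second is the cohomology of
\[F^0D\xrightarrow{(1-\Phi,\,N)}D\oplus D\xrightarrow{(x,y)\mapsto Nx-(1-q\Phi)y}D.\]
They agree in degree $0$. So it is enough to show that every class of positive degree is killed by an admissible embedding $D\subset D'$, as is the case for $\Ext$.

For a $1$-cocycle $(x,y)$, take $D'=D\oplus Kv$ with $v\in F^0$, $(1-\Phi)v=x$ and $Nv=y$. In degree $2$, extend $N$ and $F$ linearly to $D[T]$, and put $\Phi(xT^j)=\Phi(x)(T+1)^j$. Triangularising $\Phi$ over $\Kb$ shows that $1-q\Phi$ is surjective on $D[T]$. We can therefore take for $D'$ the polynomials of degree at most a sufficiently large bound.

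For essential surjectivity, let $M\in\mathsf H$. Let $M'$ be its underlying $R$-complex, with the filtration which jumps only at $a\ll0$. Then $M'$ is an iterated extension of shifted objects of $\MF$. The cone of $M'\to M$ is a filtered complex with acyclic underlying complex. It is thus a finite sum of shifted cones of the identity map between two differently filtered copies of $K$. So $M$ lies in the essential image.

Without $N$ the proof is the same, using the complex $1-\Phi\colon F^0D\to D$.
\end{proof}

Let $(X,\sE)$ be of type (b). We use the following results of \cite{Yam,EY}, which are recalled in \cite[Theorem 3.2.4 and \S4.2]{HW}.
\begin{itemize}
\item The Hyodo--Kato cohomology groups are finite-dimensional $(\varphi,N)$-modules.
\item There is a quasi-isomorphism $\Psi\colon R\Gamma_{\HK}(X,\sE)\otimes_{K_0}K\to R\Gamma_{\dR}(X,\sE)$, functorial in $X$ and $\sE$.
\item For the wedge product on these complexes, $\Psi$ and Frobenius are multiplicative and $N$ is a derivation.
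\item There is a trace $H^{2d}_{\HK}(X)\to K_0(-d)$ which induces Poincar\'e duality.
\end{itemize}
With the $e$-th power of Frobenius as $\Phi$, we obtain a Hodge complex. By Lemma \ref{lem:Hodge} it defines an object $C(X,\sE)=C_c(X,\sE)$ of $D^b(\MF)$, and (C1) and (C2) hold.

The complex $R\Gamma_{\HK}(X)$ has no cohomology above degree $2d$, and $F^{d+1}R\Gamma_{\dR}(X)=0$. So the trace defines a morphism $C(X)\to K(-d)[-2d]$. The map in (C3) is a quasi-isomorphism on graded pieces, by Serre duality for the bundles $\mathrm{gr}^a\sE\otimes\Omega^b$ on the generic fibre. This proves (C3).

\section{Finite polynomial cohomology in arbitrary reduction}\label{s:fp}

We now combine the two previous sections. From here on, $C(X,\sE)$ also denotes its image in $D^b(\M)$. Its cohomology modules are $H^j_{\dR}=H^j_{\dR}(X,\sE)$, and similarly with compact support. In case (a) these are the de Rham cohomology groups of the filtered connection attached to $\sE$ (\cite{DLLZ23,LLZ23}). For a strict pair, the differentials of $C(X,\sE)$ are strictly compatible with $F$. By (C3), so are those of $C_c(X,\sE^\vee)$.

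\subsection{Definitions and the fundamental exact sequence}

\begin{Definition}
The \textbf{finite polynomial cohomology} of a pair $(X,\sE)$, of weight $m$ and twisted by $n$, is
\[H^i_{\fp,m}(X,\sE,n)=H^i\big(\PP,\sT_{m,n}(C(X,\sE))\big).\]
Replacing $C$ by $C_c$, we define $H^i_{\fp,m,c}(X,\sE,n)$.
\end{Definition}

These spaces are finite-dimensional, and have pullback maps by (C1).

\begin{Proposition}\label{prop:exact}
For a strict pair there is a natural exact sequence
\begin{equation}\label{eq:fund}
0\to H^1_{m,n}(H^{i-1}_{\dR})\to H^i_{\fp,m}(X,\sE,n)\to H^0_{m,n}(H^i_{\dR})\to0.
\end{equation}
The resulting complex
\[0\to H^{i-1}_{\dR}/F^n\xrightarrow{i_{\fp}}H^i_{\fp,m}(X,\sE,n)\xrightarrow{\pr_{\fp}}F^nH^i_{\dR}\to0\]
is exact for all $n$ if and only if $H^{i-1}_{\dR}$ has type $m-1$ and $H^i_{\dR}$ has type $m$. The same holds with compact support.
\end{Proposition}
\begin{proof}
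By strictness, the cohomology sheaves of $\sT_{m,n}(C(X,\sE))$ are the bundles $\sT_{m,n}(H^j_{\dR})$. The hypercohomology spectral sequence has two columns, and gives \eqref{eq:fund}. The left term of \eqref{eq:fund} lies between the image of $i_{\fp}$ and the kernel of $\pr_{\fp}$. Hence the second complex is exact if and only if $H^{i-1}_{\dR}/F^n\to H^1_{m,n}(H^{i-1}_{\dR})$ and $H^0_{m,n}(H^i_{\dR})\to F^nH^i_{\dR}$ are both bijective. We conclude by Lemma \ref{lem:type}.
\end{proof}

\subsection{Cup products, duality and pushforward maps}

By (C2) and \eqref{eq:prod} there are associative, graded-commutative cup products
\[H^i_{\fp,m}(X,\sE,n)\times H^{i'}_{\fp,m'}(X,\sG,n')\to H^{i+i'}_{\fp,m+m'}(X,\sE\otimes\sG,n+n'),\]
and likewise with compact support in the second factor and the target. They commute with pullbacks and with $\pr_{\fp}$. By (C3) there is a trace
\[\tr_X\colon H^{2d+1}_{\fp,(2d)^+,c}(X,d+1)\to H^1_{0^+,1}(K)=K.\]

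\begin{Theorem}\label{thm:duality}
Let $(X,\sE)$ be a pair of dimension $d$, and let $m$ be any index.
\begin{enumerate}
\item[(i)] The formula $\langle x,y\rangle_X=\tr_X(x\cup y)$ defines a perfect pairing
\[H^i_{\fp,m}(X,\sE,n)\times H^{2d+1-i}_{\fp,2d+m^*,c}(X,\sE^\vee,d+1-n)\to K.\]
For a strict pair, it makes the sequences \eqref{eq:fund} for these two groups dual to each other.
\item[(ii)] Let $f\colon Z\to X$ be proper, where $Z$ is of the same type (a) or (b) as $X$ and has dimension $d-k$. There are functorial maps
\[f_*\colon H^i_{\fp,m}(Z,f^*\sE,n)\to H^{i+2k}_{\fp,m+2k}(X,\sE,n+k)\]
such that $\langle f_*x,y\rangle_X=\langle x,f^*y\rangle_Z$ and $f_*(x\cup f^*x')=f_*x\cup x'$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Put $D=C(X,\sE)$. By (C3), the second group in (i) is $H^{1-i}_{m^*,1-n}(D^\vee)$, and the pairing becomes that of Proposition \ref{prop:Serre}. It is therefore perfect. If the pair is strict, the cycles, boundaries and cohomology sheaves of $\sT_{m,n}(D)$ are vector bundles. Duality then exchanges the two canonical truncations, and hence the sub and quotient in \eqref{eq:fund}.

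For (ii), use (C3) to transpose $f^*\colon C_c(X,\sE^\vee)\to C_c(Z,f^*\sE^\vee)$ to a morphism
\[f_*\colon C(Z,f^*\sE)\to C(X,\sE)(k)[2k],\]
and apply $H^i_{m,n}$. Functoriality and the first identity hold by construction. The two sides of the projection formula come from morphisms $C(Z,f^*\sE)\otimes C(X,\sG)\to C(X,\sE\otimes\sG)(k)[2k]$. By (C2), both are adjoint to the morphism $x\otimes x'\otimes y\mapsto\tr_Z(x\cup f^*(x'\cup y))$. By (C3) they are equal.
\end{proof}

Up to a sign depending only on the degrees, the induced pairings between the outer terms of \eqref{eq:fund} are those of Proposition \ref{prop:Serre} for the modules $H^j_{\dR}$. We absorb this sign in the de Rham pairing, so that $\langle i_{\fp}x,y\rangle_X=\langle x,\pr_{\fp}y\rangle_{\dR}$.

\subsection{The case of good reduction}

\begin{Proposition}\label{prop:good}
Let $(X,\sE)$ be a strict pair of type (b), with $X$ smooth and $\sE$ non-logarithmic. Suppose that, for some $r\in\Z$ and all $j$, the eigenvalues of $\Phi$ on $H^j_{\dR}$ are Weil numbers of weight $j+r$. Then $H^i_{\fp,i+r}(X,\sE,n)$ is canonically isomorphic to the group $H^i_{\fp}(X,\sE,n)$ of \cite{HW}. Up to sign conventions, the isomorphism respects $i_{\fp}$, $\pr_{\fp}$, pullbacks and pushforwards.
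\end{Proposition}
\begin{proof}
The Hyodo--Kato complex is now the rigid complex, with $N=0$ (\cite[Proposition 8.9]{Yam}). By Lemma \ref{lem:Hodge}, we may represent it by a bounded complex $D$ in $\MF$ with $N=0$, and pullbacks and pushforwards by morphisms in the derived category of such complexes.

Put $m=i+r$. The group of \cite{HW} is $H^i$ of
\[\varinjlim_P\Cone\big(D\xrightarrow{(P(\Phi),\,\mathrm{can})}D\oplus D/F^nD\big)[-1].\]
Here $P\in1+T\Q[T]$ runs over the polynomials whose roots are Weil numbers of weight $m$. The transition from $P$ to $PQ$ is $Q(\Phi)$ on the first summand of the target. Let $D'\subset D_m$ be the subcomplex of elements killed by some $P(\Phi)$. In the limit, that summand becomes $D/D'$. So the limit is quasi-isomorphic to $\Cone(D'\to D/F^nD)[-1]$.

By \eqref{eq:two}, our complex is $\Cone(R\Gamma(\PP,\sT_m(D))\to D/F^nD)[-1]$. Since $N=0$, the elements of $D'$ are constant global sections of $\sT_m(D)$. This gives a map between the two cones, natural in $D$. It is compatible with the maps from $(D/F^nD)[-1]$ and to $\Cone(D\to D/F^nD)[-1]\simeq F^nD$, which induce $i_{\fp}$ and $\pr_{\fp}$. Both groups $H^i$ fit into \eqref{eq:classical}, so the five lemma applies.
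\end{proof}

In the situation of Theorem \ref{thm:HW}, the hypothesis on the eigenvalues holds with $r=0$ (\cite[Lemma 4.3.1]{HW}).

\section{The Abel--Jacobi map and \texorpdfstring{$p$}{p}-adic integration}\label{s:AJ}

We construct the Abel--Jacobi map following \cite{Bes00} and \cite[\S5.2]{HW}, and then compare it with its \'etale counterpart. Throughout, $(X,\sE)$ is a strict pair of dimension $d$.

\subsection{The Abel--Jacobi map}\label{ss:AJ}

\begin{Definition}
The group of \textbf{cycles of codimension $i$ with coefficients in $\sE$} is
\[A^i(X,\sE)=\bigoplus_{f\colon Z\to X}H^0_{\fp,0}(Z,f^*\sE,0),\]
where $f$ runs over the isomorphism classes of maps as in Theorem \ref{thm:duality}(ii) with $k=i$. The \textbf{class} of $z=(\theta_Z)_Z$ is $\cl(z)=\sum f_*\theta_Z\in H^{2i}_{\fp,2i}(X,\sE,i)$. We call $z$ \textbf{null-homologous}, and write $z\in A^i(X,\sE)_0$, if $\cl(z)$ maps to zero in $H^0_{2i,i}(H^{2i}_{\dR})$.
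\end{Definition}

By Proposition \ref{prop:good}, this includes the cycles of \cite{HW}. Put
\[W^i(X,\sE)=H^0_{(2d-2i)^+,\,d-i+1}\big(H^{2d-2i+1}_{\dR,c}(X,\sE^\vee)\big).\]
If $H^{2i-1}_{\dR}(X,\sE)$ is pure of weight $2i-1$, then $H^{2d-2i+1}_{\dR,c}(X,\sE^\vee)$ is pure of weight $2d-2i+1$. In that case Lemma \ref{lem:type} identifies $W^i(X,\sE)$ with $F^{d-i+1}H^{2d-2i+1}_{\dR,c}(X,\sE^\vee)$.

For null-homologous $z$, sequence \eqref{eq:fund} and Theorem \ref{thm:duality}(i) allow us to define
\[\AJ_{\fp}(z)=\cl(z)\in H^1_{2i,i}(H^{2i-1}_{\dR})=W^i(X,\sE)^\vee.\]

\begin{Theorem}\label{thm:AJ}
Every $\omega\in W^i(X,\sE)$ has a lift $\widetilde\omega\in H^{2d-2i+1}_{\fp,(2d-2i)^+,c}(X,\sE^\vee,d-i+1)$. For every such lift and every $z=(\theta_Z)_Z\in A^i(X,\sE)_0$,
\[\AJ_{\fp}(z)(\omega)=\sum_Z\Big(\int_Z\widetilde\omega\Big)(\theta_Z),\qquad\text{where}\quad\Big(\int_Z\widetilde\omega\Big)(\theta_Z):=\tr_Z(\theta_Z\cup f^*\widetilde\omega).\]
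\end{Theorem}
\begin{proof}
The lift exists by \eqref{eq:fund}. By Theorem \ref{thm:duality}(i), $\AJ_{\fp}(z)(\omega)=\langle\cl(z),\widetilde\omega\rangle_X$ for any lift. By Theorem \ref{thm:duality}(ii), this equals $\sum_Z\langle\theta_Z,f^*\widetilde\omega\rangle_Z$.
\end{proof}

\subsection{Comparison with the \'etale Abel--Jacobi map}

Suppose that we are in case (a), and put $V=H^{2i-1}(X_{\Kb},\sE(i))$. A section in $H^0(Z,f^*\sE)$ is a morphism $\Q_p\to C(Z,f^*\sE)$, so it defines an element of $H^0_{\fp,0}(Z,f^*\sE,0)$. We call a cycle \emph{\'etale} if all its $\theta_Z$ are such sections. By resolution of singularities, this includes cycles supported on singular subvarieties.

An \'etale cycle $z$ is null-homologous exactly when its class in $H^{2i}(X_{\Kb},\sE(i))$ vanishes, since its image in $H^0_{2i,i}(H^{2i}_{\dR})$ is the constant section given by this class. Let $Y$ be the union of the images $f(Z)$ and let $U=X\smallsetminus Y$. The \'etale Abel--Jacobi image $\AJ_{\et}(z)\in H^1(K,V)$ is the pullback, along the class of $z$ with support in $Y$, of
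\begin{equation}\label{eq:loc}
0\to V\to H^{2i-1}(U_{\Kb},\sE(i))\to H^{2i}_Y(X_{\Kb},\sE(i))\to H^{2i}(X_{\Kb},\sE(i));
\end{equation}
see \cite[\S9]{Jan90}. Its overall sign is a matter of convention, which we fix in the next proof.

\begin{Theorem}\label{thm:etale}
For every null-homologous \'etale cycle $z$, we have $\AJ_{\et}(z)\in H^1_g(K,V)$ and
\[\AJ_{\fp}(z)=\log_V(\AJ_{\et}(z)).\]
\end{Theorem}
\begin{proof}
For $T\in\{Y,X,U\}$, let $M_T\in D^b(\Rep)$ be the dual of $C_c(T,\sE^\vee)(d-i)[2d-2i]$. The excision sequence of sheaves gives a triangle $M_Y\to M_X\to M_U$, and $M_X=C(X,\sE)(i)[2i]$ by (C3). By Poincar\'e duality, its cohomology sequence in degrees $-1$ and $0$ is \eqref{eq:loc}. Since $\dim Y\le d-i$, the complex $M_Y$ has no cohomology in negative degrees.

The class $\cl(z)$ is the image of $1\in H^0_{0,0}(K)$ under the morphism $\gamma=\sum f_*\theta_Z\colon\Q_p\to M_X$. Each $f$ factors through $Y$. Hence $\gamma$ factors through a morphism $\Q_p\to M_Y$, which is the class of $z$ with support in $Y$.

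As $z$ is null-homologous, $\gamma$ factors uniquely through $\tau_{\le-1}M_X$. Composing with $\tau_{\le-1}M_X\to V[1]$ gives a class $\varepsilon\in\Ext^1_{\Rep}(\Q_p,V)$. Applying $H^0_{0,0}$ to this composite shows that $\AJ_{\fp}(z)=\log_V(\varepsilon)$.

Up to a universal sign, $\varepsilon$ is the class of $0\to V\to H^{-1}(\Cone\gamma)\to\Q_p\to0$. Complete $\Q_p\to M_Y$ and the identity of $M_X$ to a morphism of triangles. The resulting map $\Cone\gamma\to M_U$ identifies this extension with the pullback of \eqref{eq:loc}. With the corresponding choice of sign, $\varepsilon=\AJ_{\et}(z)$.
\end{proof}

\begin{Corollary}\label{cor:pure}
Let $\rho\colon V\to V'$ be a morphism in $\Rep$ such that $D'=D_{\dR}(V')$ is pure of weight $-1$. Every $\omega'\in F^1D'^\vee=(D'/F^0D')^\vee$ is the value at $0$ of a unique $s\in H^0_{0^+,1}(D'^\vee)$. Let $\widetilde\omega$ be any lift of $\rho^\vee s\in W^i(X,\sE)$. Then, for every null-homologous \'etale cycle $z=(\theta_Z)_Z$,
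\[\big\langle\exp_{V'}^{-1}\rho_*\AJ_{\et}(z),\ \omega'\big\rangle=\sum_Z\Big(\int_Z\widetilde\omega\Big)(\theta_Z).\]
In particular, these integrals determine $\rho_*\AJ_{\et}(z)$.
\end{Corollary}
\begin{proof}
The module $D'^\vee$ has type $0^+$, so $s$ exists and is unique by Lemma \ref{lem:type}. By Propositions \ref{prop:log} and \ref{prop:Serre}, the left side equals
\[\langle\log_{V'}\rho_*\AJ_{\et}(z),s\rangle=\langle\log_V\AJ_{\et}(z),\rho^\vee s\rangle.\]
Now apply Theorems \ref{thm:etale} and \ref{thm:AJ}.
\end{proof}

\subsection{The kernel of the logarithm}

If a module has blocks with non-negative centre, a non-split extension can have zero class in $H^1_{0,0}$. For integral weights, the same loss occurs in every theory on $\MF$ in which classes in $F^0$ of pure objects of weight $0$ lift naturally, as \eqref{eq:classical} requires.

\begin{Proposition}\label{prop:optimal}
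Let $(T^0,T^1,\delta)$ be a $\delta$-functor on the integral objects of $\MF$, with natural maps $\nu\colon F^0M\to T^0(M)$ for $M$ pure of weight $0$. Let $0\to D\to E\to K\to0$ be an exact sequence of integral objects. If the boundary of $1$ vanishes in $H^1_{0,0}(D)$, then $\delta(\nu(1))=0$ in $T^1(D)$.
\end{Proposition}
\begin{proof}
Put $M=H^0(\PP,\sT_0(E))$. By Lemma \ref{lem:blocks}(i), $\SL_2$ acts on $M$ by right translation. So $M$ has a grading and an operator $N$ for which it is pure of weight $0$, and the evaluation $\mathrm{ev}\colon M\to E$ at $t=0$ respects them.

Let $g_0=\mathrm{diag}(q,1)$ and put $(\Phi\phi)(g)=\Phi(\phi(g_0^{-1}gg_0))$. Since $g_0^{-1}\ell(b)g_0=\ell(qb)$, this is an automorphism of $M$ with $N\Phi=q\Phi N$. In terms of polynomials it is $s(t)\mapsto\Phi s(t/q)$, while $h(a)$ acts by $s(t)\mapsto h(a)s(t/a^2)$. Hence $\Phi$ induces the given grading.

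Put $F^aM=\mathrm{ev}^{-1}(F^aE)$ for $a\le0$, and $F^1M=0$. Then $\mathrm{ev}$ is a morphism in $\MF$, and $F^0M=H^0_{0,0}(E)$. By assumption, some $s\in F^0M$ maps to $1\in K$. The image of $\nu(s)$ in $T^0(E)$ then lifts $\nu(1)$.
\end{proof}

\section{Applications}\label{s:app}

We illustrate the theory in two cases of type (a). Purity holds in the first and fails in the second.

\subsection{Diagonal cycles}

Let $X$ be a proper smooth curve over $K$, with any reduction. Let $\sE_1,\sE_2,\sE_3$ be de Rham local systems with a morphism $\theta\colon\sE_1\otimes\sE_2\otimes\sE_3\to\Q_p$. Assume that the geometric cohomology of $\sE_j$ is concentrated in degree $1$ and pure of weight $m_j\in\Z$, where $m_1+m_2+m_3=3$. The diagonal and $\theta$ define an \'etale cycle
\[\Delta_\theta\in A^2\big(X^3,(\sE_1\boxtimes\sE_2\boxtimes\sE_3)^\vee\big).\]

\begin{Corollary}
The cycle $\Delta_\theta$ is null-homologous. Let $\omega_j\in F^{n_j}H^1_{\dR}(X,\sE_j)$, where $n_1+n_2+n_3=2$. Each $\omega_j$ has a unique lift $\widetilde\omega_j\in H^1_{\fp,m_j}(X,\sE_j,n_j)$, and
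\[\big\langle\exp^{-1}\AJ_{\et}(\Delta_\theta),\ \omega_1\otimes\omega_2\otimes\omega_3\big\rangle=\tr_X\,\theta(\widetilde\omega_1\cup\widetilde\omega_2\cup\widetilde\omega_3).\]
\end{Corollary}
\begin{proof}
By the K\"unneth formula, the cohomology of $X^3$ with these coefficients is concentrated in degree $3$. So $\Delta_\theta$ is null-homologous. Tensor products and duals of pure modules are pure, so $V$ is pure of weight $-1$. The lifts exist and are unique by Proposition \ref{prop:exact}. Their exterior product lifts $\omega_1\otimes\omega_2\otimes\omega_3$, and restricts on the diagonal to their cup product. We conclude by Corollary \ref{cor:pure}.
\end{proof}

The hypotheses hold for the \'etale versions of the sheaves $\sH^{r_j}$ on the compact Shimura curves of \cite[\S6.3]{HW}, after a Tate twist of one of them, and with \emph{arbitrary} level at $p$. Purity follows from the Jacquet--Langlands correspondence and \cite{Sai97}.

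\subsection{A local system on a Tate curve}

Let $K=\Q_p$, and let $X$ be a Tate curve with origin $o$. There is a non-split exact sequence
\begin{equation}\label{eq:Tate}
0\to\Q_p(1)\to V_pX\xrightarrow{\lambda}\Q_p\to0.
\end{equation}
Using the splitting given by $o$, we extend $\lambda$ to a character of $\pi_1(X)$ which is trivial on $G_K$. It defines a local system $0\to\Q_p\to\sE\to\Q_p\to0$. Every point of $X(K')$ lifts to $K'^\times$, so its Kummer class is represented by a cocycle with values in $\ker\lambda$. Hence all stalks of $\sE$ at closed points are trivial representations, and $\sE$ is de Rham. An analogous isocrystal is a counterexample to the invariant cycles theorem in \cite[Appendix A]{CCDI16}.

\begin{Theorem}\label{thm:Tate}
The space $H^1_{\dR}(X,\sE)/F^1$ has dimension one. There are null-homologous \'etale cycles $z_1,z_2\in A^1(X,\sE)_0$ whose images under $\AJ_{\et}$ are linearly independent, as are their images under $\AJ_{\fp}$. In particular, $\AJ_{\et}$ does not factor through any linear map $H^1_{\dR}(X,\sE)/F^1\to H^1(K,V)$.
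\end{Theorem}
\begin{proof}
Here $V=H^1(X_{\Kb},\sE(1))$, and we identify $H^1(X_{\Kb},\Q_p(1))$ with $V_pX$. The boundary maps in the cohomology sequence of $\sE(1)$ are cup products with $\lambda\ne0$, so both have rank one. The only stable line in $V_pX$ is $\Q_p(1)$. We obtain an exact sequence
\[0\to\Q_p\to V\xrightarrow{\rho}\Q_p(1)\to0,\]
and the quotient map $\sE\to\Q_p$ induces an isomorphism on $H^2$. The exact sequence proves the first assertion. The isomorphism shows that a cycle is null-homologous when its image under $\sE\to\Q_p$ has degree zero.

Choose a non-torsion point $x\in X(K)$, and elements $\theta_x\in\sE_x$ and $\theta_o\in\sE_o$ lifting $1$. Put $z_1=\theta_x\cdot x-\theta_o\cdot o$. The image of $\rho_*\AJ_{\et}(z_1)$ in $H^1(K,V_pX)$ is, up to sign, the Kummer class of $x$. It is therefore non-zero.

Let $v$ generate the subspace $\Q_p\subset\sE_o$, and put $z_2=v\cdot o$ and $U=X\smallsetminus\{o\}$. By \eqref{eq:loc}, $\AJ_{\et}(z_2)$ is the class of
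\[0\to V\to H^1(U_{\Kb},\sE(1))\to\Q_pv\to0.\]
Since $U$ is affine, the middle term surjects onto $H^1(U_{\Kb},\Q_p(1))=V_pX$, by a map extending $\rho$. Thus $\rho_*\AJ_{\et}(z_2)$ is a non-zero multiple of the class of \eqref{eq:Tate}. It is non-zero, and its image in $H^1(K,V_pX)$ vanishes.

It follows that $\rho_*\AJ_{\et}(z_1)$ and $\rho_*\AJ_{\et}(z_2)$ are linearly independent. The map $\log_{\Q_p(1)}$ is injective by Proposition \ref{prop:log}(ii). Hence $\AJ_{\fp}(z_1)$ and $\AJ_{\fp}(z_2)$ are independent, by Theorem \ref{thm:etale}.
\end{proof}

\end{document}
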